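# Bino–Wino Co-Annihilation without Chemical or Kinetic Equilibrium: Bounds on the Relic Density and the Higgsino Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the $U(1)$ and $SU(2)$ gaugino masses have opposite signs, the bino and wino hardly mix, and a bino relic can be depleted by bino-wino co-annihilation (BWCA). With heavy scalars, the same small mixing must also turn binos into winos, a step that the usual calculation treats as instantaneous. We remove this assumption. Starting from the momentum-dependent Boltzmann equations, we prove a two-sided bound on the error of the standard co-annihilation formula, which requires only a lower bound on the conversion rate. We also prove a lower bound on the relic density that holds for every conversion rate. We then bound the $W$-mediated rate at all bino momenta and for any gaugino phase. When this process controls conversion, a thermal bino of mass $m=0.1$–$1$ TeV with opposite-sign gaugino masses requires $|\mu|<9\ {\rm PeV}\,\sin2\beta\,({\rm TeV}/m)^{1/2}$, however small the mass gap. For $m=500$ GeV and a 30 GeV gap, we show that the standard result is accurate to about 15% up to $|\mu|=170\ {\rm TeV}\,\sin2\beta$.

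## 1. Introduction

A stable neutralino $\tilde Z_1$ is a natural candidate for the cold dark matter, whose density is measured to be [1]
$$\Omega_{CDM}h^2=0.120\pm0.001 .$$
When sfermions and higgsinos are heavy, a thermal bino usually exceeds this value by a large factor. Baer, Krupovnickas, Mustafayev, Park, Profumo and Tata [2] showed that agreement is restored for $M_1\simeq-M_2$. The $\tilde Z_1$ then remains an almost pure bino, while slightly heavier winos do the annihilating. They mapped this BWCA region with the single Boltzmann equation of Griest and Seckel (GS) [3], which presumes that binos and winos stay in chemical and kinetic equilibrium with each other.

The scenario has since been studied extensively. Arkani-Hamed, Delgado and Giudice [4] treated it as a case of the well-tempered neutralino. Ibe, Kamada and Matsumoto [5] and Harigaya, Kaneta and Matsumoto [6] included the Sommerfeld effect, finding gaps up to about 30 GeV and bino masses up to about 3 TeV. Nagata, Otono and Shirai [7] and Rolbiecki and Sakurai [8] worked out the couplings and lifetimes at large $|\mu|$. Recent scans [9] continue to use the GS equation.

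D'Agnolo *et al.* and Garny *et al.* [10] pointed out that slow conversions can themselves set the relic density. The work closest to ours is that of Brümmer [11], who solved the momentum-dependent bino-wino equations numerically and found departures from the GS result at mixing angles below about $10^{-5}$. Alguero, Bélanger, Kraml and Pukhov [12] treated the same system assuming kinetic equilibrium, and left the error of that assumption unquantified. The relic density curves in both papers are for like-sign masses. General phase-space solvers are now available [13]. Analytically, the validity of the GS equation is usually judged by comparing rates [5, 10]. We recall a 2025 preprint of Profumo refining such criteria, but have not been able to consult it. We know of no proven bound on the error of the GS relic density once kinetic equilibrium is given up.

Our purpose is to supply such a bound and to use it to find where the mechanism of Ref. [2] operates. The question is most pressing for opposite signs, where the mixing is not enhanced by the small gap.

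In Sec. 2 we bound the conversion rate. In Sec. 3 we state our two general results, Eqs. (3.4) and (3.7). In Sec. 4 we apply them to the BWCA parameter space, and in Sec. 5 we conclude. The proofs of the general results are in the Appendix. All new numerical values are obtained by hand from the displayed formulae.

## 2. Bino-wino conversion in the BWCA scenario

### 2.1 The coupling

We take the sfermions and heavy Higgs bosons to be decoupled. The bino has mass $m$ and the winos have a common mass $M=m+\Delta$, with $\Delta>0$ and $|\mu|\sin2\beta\gg M$. The bino couples to the chargino through
$${\cal L}=g\,W^-_\mu\,\overline{\tilde Z_1}\gamma^\mu(g_V+g_A\gamma_5)\tilde W_1^++{\rm h.c.},\qquad \theta^2\equiv|g_V|^2+|g_A|^2 .$$

Integrating out the higgsinos gives the gaugino mass matrix ${\cal M}$ an off-diagonal entry $b=m_W^2\tan\theta_W\sin2\beta/\mu$, up to a sign convention. To first order in $1/\mu$, $\theta$ is the wino component of $\tilde Z_1$. Perturbation theory for ${\cal M}^\dagger{\cal M}$ gives the known result $\theta=|M_1^*b+M_2b^*|/(M^2-m^2)$ [7], that is,
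$$\theta^2=|b|^2\left[\frac{\cos^2(\phi/2)}{\Delta^2}+\frac{\sin^2(\phi/2)}{(M+m)^2}\right],\qquad \phi=\arg(M_1M_2\mu^2).\tag{2.1}$$
The case of Ref. [2] has real parameters and $\phi=\pi$. There $\theta^2$ is smaller than for like signs by $\Delta^2/(M+m)^2$, typically $10^{-3}$.

### 2.2 Bounds on the conversion rate

For $\Delta<m_W$ and $m\lesssim1$ TeV, Refs. [11, 12] find that conversion is dominated by $\tilde Z_1f\to\tilde W_1^\pm f'$, where $f$ runs over the 36 helicity states of the nine light doublets and their antiparticles. We need this process for general $g_V$ and $g_A$.

Let $p,k$ be the incoming and $p',k'$ the outgoing momenta, with $k,k'$ massless, and put $Q=2k\cdot k'$. With $g_{L,R}=g_V\mp g_A$, the spin-summed squared amplitude is
$$\frac{8g^4}{(m_W^2+Q)^2}\Big[|g_L|^2(p\cdot k)(p'\cdot k')+|g_R|^2(p\cdot k')(p'\cdot k)-{\rm Re}(g_Lg_R^*)\,mM\,k\cdot k'\Big]$$
for half of the states. For the other half, $g_L\leftrightarrow g_R$. Define $S=s-m^2$ and $S'=s-M^2$. Averaging over the bino spin and the 36 states gives
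$$\frac{d\sigma}{dQ}=\frac{g^4\,{\cal W}}{16\pi S^2(m_W^2+Q)^2},\qquad 0\le Q\le\frac{SS'}{s},$$
$${\cal W}=\theta^2\big[SS'+(S-Q)(S'-Q)\big]-2\big(|g_V|^2-|g_A|^2\big)mMQ .$$
For $g_A=0$ the integral reproduces the $s$ dependence of Eq. (21) of Ref. [11]. Our normalization, per helicity state of $f$, is twice the one printed there.

Since $S+S'+2mM\le2s$, $Q\le S'\le S$ and $mM\le s$, we have, for every phase,
$$2\theta^2(SS'-sQ)\le{\cal W}\le2\theta^2(SS'+sQ).$$
Set $z=SS'/(s\,m_W^2)$, $\sigma_\infty=g^4\theta^2/(8\pi m_W^2)$ and $F(z)=1-\ln(1+z)/z$. Integration over $Q$ yields
$$\sigma_-\equiv\sigma_\infty\frac{S'}{S}F(z)\ \le\ \sigma\ \le\ \sigma_\infty\left[1-\frac2{1+z}+\frac{\ln(1+z)}z\right]\le\frac98\,\sigma_\infty .\tag{2.2}$$
The last step uses $\ln(1+z)/z\le(1+z)^{-1/2}$. Both $S'/S$ and $F(z)$ increase with $s$, so $\sigma_-$ is non-decreasing.

Now regard $\sigma$ as a function of the fermion energy $E=S/2m$ in the bino frame. With Maxwell-Boltzmann statistics, a bino of rapidity $\eta$ converts at the rate
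$$\Gamma=\frac{18}{\pi^2}\int_{e^{-\eta}}^{e^\eta}\frac{\omega\,d\omega}{\sinh2\eta}\int_0^\infty dk\,k^2e^{-k/T}\sigma(\omega k),$$
where $\omega$ is the Doppler factor. The $\omega$ measure has total weight one.

Let $\Psi(\omega)$ be the inner integral with $\sigma_-$ in place of $\sigma$. Then
$$\omega^4\Psi'(\omega)=\int dE\,E^3e^{-E/\omega T}\sigma_-'(E)$$
is non-negative and increasing. Hence $\Psi(\omega)\ge\Psi(1)+\Psi'(1)(1-\omega^{-3})/3$ for all $\omega>0$. Moreover,
$$\int_{e^{-\eta}}^{e^\eta}\omega(1-\omega^{-3})\,d\omega=\sinh2\eta-2\sinh\eta\ge0 .$$
The lower bound on the rate is therefore weakest for a bino at rest. At *every* bino momentum,
$$\frac{\Gamma_\infty}2\,e^{-d}\int_0^\infty dy\,y(y+d)e^{-y}F(z)\ \le\ \Gamma\ \le\ \frac98\,\Gamma_\infty,\qquad\Gamma_\infty=\frac{9g^4\theta^2T^3}{2\pi^3m_W^2}.\tag{2.3}$$
Here $E_0=(M^2-m^2)/2m$ is the threshold energy, $d=E_0/T$, and $z$ is evaluated at $E=E_0+yT$. Decays and other scatterings only add to $\Gamma$, so the lower bound remains true when they are included.

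## 3. Relic density in the BWCA scenario without equilibrium

### 3.1 Kinetic equations

Let $y_q\,dq$ be the yield (number per unit entropy) of binos with comoving momentum $q$, and let $y_w=Y$ be the total wino yield. Gauge interactions keep the winos in kinetic equilibrium and in equilibrium with one another. At large $|\mu|$, annihilations involving binos and elastic bino scattering are negligible. The Boltzmann equations are then [11]
$$\dot y_q=-\Gamma_q\Big(y_q-y_q^{\rm eq}\frac Y{Y_{\rm eq}}\Big),\qquad \dot Y=-\int dq\,\dot y_q-\lambda\,(Y^2-Y_{\rm eq}^2),\tag{3.1}$$
where $\lambda$ is the entropy density times the wino $\langle\sigma v\rangle$.

We use Maxwell-Boltzmann statistics and constant $g_*$, and start in equilibrium at a time $t_i$. In this section $\Gamma_q(t)\ge0$ and $\lambda(t)\ge0$ are arbitrary functions, bounded on finite time intervals. They may include decays or the Sommerfeld enhancement.

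Let $\sum_i$ denote the wino term plus the integral over $q$, and define
$$N=\sum_iy_i,\quad n=\sum_iy_i^{\rm eq},\quad p_i=\frac{y_i^{\rm eq}}n,\quad r=p_w,\quad c=\lambda r^2,\quad a=-\frac{\dot n}n .$$
Every surviving wino eventually decays to a bino, so $\Omega h^2=2.74\times10^8\,(m/{\rm GeV})\,N_\infty$. The standard calculation replaces $N$ by the solution of
$$\dot G=-c\,(G^2-n^2),\qquad G(t_i)=n(t_i),\tag{3.2}$$
and we call the resulting density $\Omega_{GS}$.

### 3.2 A lower bound for any conversion rate

Choose any time $t_1\ge t_i$ at which $T\le2\Delta/3$, and put
$$\tau=r(t_1)^2\int_{t_1}^\infty\lambda\,dt .\tag{3.3}$$
Our first result is that, *whatever the rates $\Gamma_q(t)$,*
$$\boxed{\ \frac1{N_\infty}\le\frac1{n(t_1)}+\tau\ }\tag{3.4}$$

One might expect the stronger statement $\Omega\ge\Omega_{GS}$, but it is false in general. Suppose conversions are instantaneous until a time $t_1$ long after freeze-out and then stop. The remaining winos go on annihilating, and to leading order they remove a yield $\tau G^2$. Equation (3.2) removes only $G^2\int_{t_1}^\infty\lambda r^2dt$, which is smaller because $r$ keeps falling.

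### 3.3 Error of the standard calculation

Let $\gamma(t)$ be any function with $\gamma\le\Gamma_q$ for all $q$, and let $H$ be the Hubble rate. Define
$$\nu=H\Big(2+\frac\Delta T\Big),\qquad\tilde\gamma=\gamma-\frac\nu2,\qquad I=\sum_i\frac{\dot p_i^{\,2}}{p_i}.$$
The quantity $I$ measures how quickly the equilibrium composition changes. We show in the Appendix that
$$I\le H^2\left[c_V+r(1-r)\frac{\Delta^2}{T^2}\right]\le\nu^2,\tag{3.5}$$
where $c_V\in[3/2,3]$ is the heat capacity per particle of the bino gas.

Take $t_1$ as above, and choose $t_0\in[t_i,t_1]$ somewhat before freeze-out. We require that

1. $\tilde\gamma>0$ on $[t_i,t_1]$;
2. $cn\ge a$ and $a\tilde\gamma\ge2I+24a^2$ on $[t_i,t_0]$.

Write $n_0=n(t_0)$. Let $G_1$ be the value at $t_1$ of the solution of the GS equation that equals $2n_0$ at $t_0$. Finally, set
$$\kappa=\int_{t_0}^{t_1}cn\,dt,\qquad\iota=\int_{t_0}^{t_1}\frac I{\tilde\gamma}\,dt,\qquad\zeta=\sup_{[t_0,t_1]}\frac c{\tilde\gamma},\qquad\epsilon=\iota+3\zeta n_0(2+\kappa),$$
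$$\delta=e^{-2\kappa}\ln2+\tau G_1+\iota .\tag{3.6}$$
Our main result is that, *under conditions 1 and 2,*
$$\boxed{\ -\delta-\zeta n_0\kappa\ \le\ \ln\frac{\Omega}{\Omega_{GS}}\ \le\ \delta+3(1+\epsilon)^2\,\zeta G_1\Big(\kappa+\ln\frac{2n_0}{G_1}\Big)\ }\tag{3.7}$$

Nothing is assumed about the shape of the bino distribution after $t_i$. Apart from $\gamma$, the inputs are equilibrium quantities and a solution of the GS equation, so no phase-space calculation is needed.

The first term of $\delta$ is made small by taking $t_0$ early, and the second by taking $t_1$ late. All other terms vanish like $1/\gamma$ at fixed $t_0$ and $t_1$. The example in Sec. 3.2 shows that a term of size $\tau G_1$ is unavoidable if nothing is known about $\Gamma_q$ after $t_1$.

## 4. Parameter space of the BWCA scenario

We use $g^4=0.1815$, $m_W=80.4$ GeV, $\tan\theta_W=0.548$ and $g_*=90$, so that $H=\pi T^2/M_P$ with $M_P=2.435\times10^{18}$ GeV. We start at $x\equiv m/T=5$ and take $x$ as the time variable, which divides all rates by $Hx$. The equilibrium bino yield is $X_{\rm eq}=x^2K_2(x)/4\pi^4$, and
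$$\frac{\Gamma_\infty}{Hx}=3.16\times10^{12}\,\frac m{\rm GeV}\,\frac{\theta^2}{x^2}.$$

### 4.1 Upper limit on the higgsino mass

In this subsection, as in Ref. [11], conversion is taken to proceed by the process of Sec. 2.2, with $\Delta<m_W$ and $0.1\le m/{\rm TeV}\le1$. By (2.3), the rate per unit $x$ is at most $B/x^2$, where $B=3.56\times10^{12}\,\theta^2m/{\rm GeV}$.

Equation (3.1) gives $\dot y_q\ge-\Gamma_qy_q$, and the Appendix shows that $y_q\ge y_q^{\rm eq}$. Therefore $N_\infty\ge X_{\rm eq}(x)\,e^{-B/x}$ for every $x\ge5$. At $x=13$, where $X_{\rm eq}>3.4\times10^{-7}$, this reads
$$\Omega h^2>93\,\frac m{\rm GeV}\,e^{-B/13}.$$
For $m\ge100$ GeV, the requirement $\Omega h^2\le0.12$ forces $B>146$, or $\theta>2.0\times10^{-7}({\rm TeV}/m)^{1/2}$. Equation (2.1) then gives
$$|\mu|<9\ {\rm PeV}\ \sin2\beta\,\Big(\frac{\rm TeV}m\Big)^{1/2}\left[\sin^2\frac\phi2+\frac{4m^2}{\Delta^2}\cos^2\frac\phi2\right]^{1/2}.\tag{4.1}$$

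For like signs this limit can be relaxed by closing the gap. *For opposite signs the bracket equals one, and closing the gap does not help.* The limit is independent of the wino annihilation cross section, and hence of the Sommerfeld effect. If omitted channels multiplied the upper bound on $\Gamma$ by some factor, the limit would rise by its square root.

### 4.2 Upper limit on the mass gap

From here on we use the tree-level $s$-wave wino cross section $\langle\sigma v\rangle=37g^4/192\pi M^2$ (see, *e.g.*, Ref. [14]). Then $\lambda=\lambda_0/x^2$, with $\lambda_0=4\pi mM_P\langle\sigma v\rangle$. Since $\sqrt x\,e^xK_2(x)$ is decreasing,
$$\frac r{1-r}\le3\,(M/m)^{3/2}e^{-\Delta/T}.\tag{4.2}$$

Take $m=500$ GeV and $x_1=25$, so that $1/n\le1/X_{\rm eq}<1.67\times10^{11}$. For all $\Delta\ge52$ GeV we have $r<0.206$ and $\lambda_0<5.6\times10^{14}$. Equation (3.4) gives $1/N_\infty<1.12\times10^{12}$, that is, $\Omega h^2>0.122$.

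Thus $\Delta<52$ GeV for any phase, any large $|\mu|$ and any conversion mechanism. This is weaker than the GS value of about 30 GeV, but it does not rely on equilibrium.

### 4.3 A case study

We now apply (3.7) to $m=500$ GeV and $\Delta=30$ GeV. Here $\lambda_0=6.06\times10^{14}$, and the usual freeze-out estimate gives $\Omega_{GS}h^2\simeq0.13$. We choose $x_0=25$ and $x_1=70$.

We first need a simple $\gamma$. Differentiation shows that $\ln(1+z)\le z(6+z)/(6+4z)$, so $1/F\le2/z+4/3$. With $E'=E-E_0$ and $E_0=30.9$ GeV, this is
$$\frac{E'}F\le\frac{m_W^2}{2E}+\frac{m_W^2}m+\frac43E'.$$
The right side is convex in $E'$, and is below 130 GeV at both $E'=0$ and $E'=60$ GeV. Since $F$ is increasing, $F\ge\min(E',60\ {\rm GeV})/130\ {\rm GeV}$. For $T\le20$ GeV this implies $F\ge T\min(y,3)/130\ {\rm GeV}$. The integral in (2.3) is then elementary, and we may take
$$\gamma=6.07\times10^{15}\,\theta^2\,x^{-3}e^{-d}(2.3+0.87d),\qquad d=0.0618\,x,\quad x\ge25 .\tag{4.3}$$

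| $x$ | 25 | 28 | 30 | 35 | 70 |
|---|---|---|---|---|---|
| $r$ | 0.421 | 0.378 | 0.350 | 0.286 | 0.047 |
| $c/10^{10}$ | 17.2 | 11.1 | 8.27 | 4.04 | 0.027 |
| $\gamma/(10^{10}\theta^2)$ | 30.2 | 18.6 | 13.8 | 6.81 | 0.142 |

*Table 1: Inputs for the case study. In addition, $n(25)=1.04\times10^{-11}$ and $n(28)=5.66\times10^{-13}$.*

Set $\theta=2\times10^{-5}$ in (4.3). The same $\gamma$ is a valid lower bound for any larger $\theta$. The ingredients of (3.7) are bounded as follows.

- **Conditions 1 and 2.** The lower bound in (2.3), divided by $Hx$, grows with $T$, so we may take $\gamma=120$ on $5\le x\le25$. There $0.7\le a\le1.06$ (see the Appendix), $\nu\le0.46$ and $cn>1.78$, so both conditions hold. On $25\le x\le70$ the ratio $\nu/2\gamma$ increases to 0.078, so $\tilde\gamma\ge0.92\gamma$.

- **The value of $\zeta$.** Replace $r/(1-r)$ by its upper bound $3.28e^{-0.06x}$. Then $\theta^2c/\gamma$ is log-concave, with values 0.574, 0.604 and 0.597 at $x=25$, 30 and 35. It is therefore below 0.64 throughout, and $\zeta<1.75\times10^9$.

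- **The value of $\iota$.** For $x\ge25$ we have $c_V<1.65$, and (4.2) gives $r(1-r)\Delta^2/T^2<1.1$. Hence $I<2.8/x^2$. Bounding $x/(2.3+0.87d)$ by its value at $x=70$ and integrating $e^d$ gives $\iota<7.1\times10^{-12}/\theta^2<0.018$.

- **The value of $\kappa$.** On $[25,70]$ we have $0.94\le a\le1.03$ and $0<-d\ln c/dx\le2/x+0.12(1-r)<0.16$. Since $cn=1.79$ at $x=25$, it follows that $1.5\le\kappa\le1.9$.

- **The values of $G_1$ and $\tau$.** For $x\ge28$, replacing $n$ by $n(28)$ in (3.2) gives $G_1\le n(28)\coth\big[n(28)\int_{28}^{70}c\,dx\big]$. The integral exceeds $6.8\times10^{11}$, so $G_1<1.6\times10^{-12}$. Equation (3.3) gives $\tau<1.92\times10^{10}$.

These bounds give $\epsilon<0.232$ and $\delta<0.035+0.031+0.018$. The remaining terms in (3.7) are below 0.035 on the left and 0.057 on the right. We conclude that
$$\left|\ln\frac\Omega{\Omega_{GS}}\right|<0.15\qquad\text{for}\quad2\times10^{-5}\le\theta\ll1 .\tag{4.4}$$

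This holds for every phase, and with any additional conversion channels. The threshold is about twice the mixing angle at which Ref. [11] sees the GS result begin to fail. In terms of the higgsino mass, (4.4) applies up to
$$|\mu|=170\ {\rm TeV}\,\sin2\beta\quad\text{(opposite signs)},\qquad|\mu|=5.9\ {\rm PeV}\,\sin2\beta\quad\text{(like signs)}.$$
For opposite signs, (4.1) excludes $|\mu|>13\ {\rm PeV}\,\sin2\beta$ at this bino mass.

Such values of $\mu$ arise in simple models. In pure gravity mediation, $M_2\simeq3.0\times10^{-3}(m_{3/2}+L)$ and $M_1\simeq9.6\times10^{-3}(m_{3/2}+L/11)$ [5], with $L=\mu\sin2\beta$ when $m_A=|\mu|$ [6]. The branch $M_1\simeq-M_2$ has $|L|\simeq500M$, and (2.1) gives the estimate $\theta\sim4\times10^{-6}\sin^22\beta\,({\rm TeV}/M)^2$. Equilibrium cannot be taken for granted on this branch.

## 5. Conclusions

The BWCA region of Ref. [2] was obtained by assuming instantaneous bino-wino conversion. We have replaced that assumption by inequalities that follow from the momentum-dependent Boltzmann equations. Equation (3.7) bounds the error of the standard calculation on both sides, and (3.4) bounds the relic density from below for any conversion rate. Both apply to any inert relic whose abundance, together with that of its partner, obeys (3.1).

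For opposite-sign gaugino masses and decoupled scalars, the higgsino mass is bounded by (4.1), and the bound cannot be evaded by closing the gap. In our case study, the standard relic density is reliable up to $170\ {\rm TeV}\,\sin2\beta$, and a thermal bino is excluded above $13\ {\rm PeV}\,\sin2\beta$.

We have not located the contour $\Omega h^2=0.12$ between these two values, which calls for a numerical solution. The numbers in Sec. 4 also rest on tree-level rates, Maxwell-Boltzmann statistics and constant $g_*$. The limit (4.1) further assumes that $W$ exchange with light fermions dominates conversion.

## Appendix: Proofs of the relic density bounds

We bracket $N$ between two power means and follow their evolution. Convex functionals of this kind are familiar from simulated annealing [15] and from the general relative entropy method [16]. Here they are adapted to a nonlinear annihilation term.

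### A.1 Equilibrium quantities

Let $a_i=-\dot y_i^{\rm eq}/y_i^{\rm eq}$, so that $\dot p_i/p_i=a-a_i$ and $\sum_i\dot p_i=0$. For a bino mode of energy $E$, $a_q=Hm^2/ET\le Hm/T$.

Averaged over a species, $a_i$ equals $H(\langle E\rangle/T-3)$. Call this $a_b$ for binos and $a_w$ for winos. The mean kinetic energy lies between $3T/2$ and $3T$ and decreases with mass. Therefore
$$\frac mT-\frac32\le\frac{a_b}H\le\frac mT,\qquad0\le\frac{a_w-a_b}H\le\frac\Delta T,\qquad\frac{a_w-a_q}H\ge\frac\Delta T-\frac32 .\tag{A.1}$$
Since $a=(1-r)a_b+ra_w$, it follows that $-\dot p_i/p_i\le\nu$ for all $i$.

The quantity $I$ is the variance of $a_i$:
$$I=(1-r)\,{\rm Var}(a_q)+r(1-r)(a_w-a_b)^2 .$$
The function $1/\xi$ has slope at most one in magnitude for $\xi\ge1$, so ${\rm Var}(m/E)\le{\rm Var}(E/m)=c_VT^2/m^2$. This proves (3.5).

Next write $Y^2-Y_{\rm eq}^2=(Y+Y_{\rm eq})(Y-Y_{\rm eq})$. The differences $y_i-y_i^{\rm eq}$ then obey a linear system with non-negative off-diagonal coefficients and non-negative sources $-\dot y_i^{\rm eq}$. They start at zero, so $y_i\ge y_i^{\rm eq}$ at all times, and $N$ is non-increasing. Likewise, any solution of (3.2) that starts at or above $n$ stays there and is non-increasing.

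### A.2 An identity

Let $C_i(t)>0$ be weights with $C_q/C_w=y_q^{\rm eq}/Y_{\rm eq}$, and put $v_i=y_i/C_i$. For any continuously differentiable $\Phi$, Eq. (3.1) gives
$$\begin{aligned}\frac d{dt}\sum_iC_i\Phi(v_i)={}&-\int dq\,\Gamma_qC_q(v_q-v_w)\big[\Phi'(v_q)-\Phi'(v_w)\big]\\&-\lambda(Y^2-Y_{\rm eq}^2)\,\Phi'(v_w)+\sum_i\dot C_i\big[\Phi(v_i)-v_i\Phi'(v_i)\big].\end{aligned}\tag{A.2}$$
For $C_i=p_i$ we write $u_i=y_i/p_i\ge n$, so that $\lambda(Y^2-Y_{\rm eq}^2)=c(u_w^2-n^2)$. Define
$$R^2=\sum_ip_iu_i^2,\qquad U=\sum_i\frac{p_i}{u_i}.$$
Since $N=\sum_ip_iu_i$, we have $n\le1/U\le N\le R$.

### A.3 Late times, and proof of (3.4)

For $t\ge t_1$ take $C_i=p_i/r$, so that $C_w=1$ and $v_w=Y$. Because $T\le2\Delta/3$, Eq. (A.1) gives $\dot C_i\ge0$. For a constant $\ell>0$ choose
$$\Phi(v)=\begin{cases}v,&v\le\ell,\\2\ell-\ell^2/v,&v\ge\ell .\end{cases}$$
This function is concave and increasing. It satisfies
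$$\Phi-v\Phi'\ge0,\qquad v^2\Phi'\le\ell^2,\qquad2\ell-\ell^2/v\le\Phi\le v .$$
The first and third terms of (A.2) are thus non-negative, and the second is at least $-\lambda\ell^2$. Integrating from $t_1$, with $r_1=r(t_1)$, we find
$$N_\infty\ge\frac{2\ell}{r_1}-\frac{\ell^2}{r_1^2}\big[U(t_1)+\tau\big].$$
The best choice of $\ell$ gives
$$1/N_\infty\le U(t_1)+\tau .\tag{A.3}$$
Since $U\le1/n$, this proves (3.4).

### A.4 Evolution of the two means

Throughout this subsection $\tilde\gamma>0$.

Take $C_i=p_i$ and $\Phi=u^2$, and let $D^2=\sum_ip_i(u_i-u_w)^2$. Then $\sum_ip_i(u_i-N)^2\le D^2$, and $|R-u_w|\le D$ by the triangle inequality. Using $\sum_i\dot p_i=0$ and the Cauchy-Schwarz inequality,
$$-\sum_i\dot p_iu_i^2=-\sum_i\dot p_i(u_i-N)^2-2N\sum_i\dot p_i(u_i-N)\le\nu D^2+2R\sqrt I\,D .$$
With $P(u)=u^3-n^2u$, Eq. (A.2) becomes
$$R\dot R\le-\tilde\gamma D^2+R\sqrt I\,D-cP(u_w).$$
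The function $P$ is convex, $P(u_w)\ge0$, and $0<P'(R)\le3R^2$. For any $k$ with $0\le k\le cR$, it follows that
$$cP(u_w)\ge\frac kRP(u_w)\ge k(R^2-n^2)-3kRD .$$
Maximizing over $D$ and using $(\sqrt I+3k)^2\le4(I+3k^2)$, we obtain
$$\frac{\dot R}R\le-k\Big(1-\frac{n^2}{R^2}\Big)+\frac{I+3k^2}{\tilde\gamma},\qquad0\le k\le cR .\tag{A.4}$$

Now take $\Phi=1/u$, and write $\omega_i=1/u_i$ and $e=U-\omega_w$. Equation (A.2) reads
$$\dot U=-\int dq\,\Gamma_qp_q(\omega_q-\omega_w)^2\Big(\frac1{\omega_q}+\frac1{\omega_w}\Big)+c(1-n^2\omega_w^2)+2\sum_i\dot p_i(\omega_i-\omega_w).$$
We replace $\Gamma_q$ by $\gamma$ and use the three inequalities
$$\sum_ip_i\frac{(\omega_i-\omega_w)^2}{\omega_i}\ge\frac{e^2}U,\qquad-\omega_w^2\le-U^2+2Ue,$$
$$2\sum_i\dot p_i(\omega_i-\omega_w)-\frac\gamma{\omega_w}\sum_ip_i(\omega_i-\omega_w)^2\le\frac{I(U-e)}\gamma .$$
The first is Cauchy-Schwarz, and the others follow by completing squares. Maximizing over $e$ gives
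$$\dot U\le c(1-n^2U^2)+\frac U\gamma\left[I+\Big(cn^2U-\frac I{2\gamma}\Big)^2\right].$$
Since $nU\le1$, the square is at most $c^2n^2+I^2/4\gamma^2$. Since $I\le\nu^2<4\gamma^2$, we also have $(1+I/4\gamma^2)/\gamma\le1/\tilde\gamma$. Hence
$$\dot U\le c(1-n^2U^2)+U\,\frac{I+c^2n^2}{\tilde\gamma}.\tag{A.5}$$

### A.5 Proof of (3.7)

*Before $t_0$.* Whenever $R\ge2n$, condition 2 allows $k=2a$ in (A.4), and gives
$$\frac d{dt}\ln\frac Rn\le-\frac a2+\frac{I+12a^2}{\tilde\gamma}\le0 .$$
Whenever $G\ge2n$, we have $d\ln(G/n)/dt\le a-\frac32cn<0$. So $1/U$, $R$ and $G$ all lie in $[n_0,2n_0]$ at $t_0$.

*Loss of memory.* Let $G_-$ and $G_+$ solve the GS equation with values $n_0$ and $2n_0$ at $t_0$. Then $G_-\le G\le G_+$ and $G_+(t_1)=G_1$. Their log-ratio $\rho=\ln(G_+/G_-)$ obeys
$$\dot\rho=-c(G_+-G_-)\Big(1+\frac{n^2}{G_+G_-}\Big)\le-4cn\sinh\frac\rho2\le-2cn\rho .$$
Therefore
$$\rho(t_1)\le e^{-2\kappa}\ln2 .\tag{A.6}$$

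*Lower bound.* Whenever $UG_-\ge1$, Eqs. (A.5) and (3.2) give
$$\frac d{dt}\ln(UG_-)\le\frac I{\tilde\gamma}+\zeta cn^2 .$$
Initially $UG_-\le1$, and $\int_{t_0}^{t_1} cn^2dt\le n_0\kappa$. Thus $U(t_1)\le e^{\iota+\zeta n_0\kappa}/G_-(t_1)$. Combining this with (A.3), (A.6) and $G_\infty\le G_1$, we find
$$\frac{G_\infty}{N_\infty}\le e^{\iota+\zeta n_0\kappa+\rho(t_1)}+\tau G_1\le e^{\delta+\zeta n_0\kappa}.$$
This is the left inequality in (3.7).

*Upper bound.* Let $\psi=\max[0,\ln(R/G_+)]$, which vanishes at $t_0$. Where $\psi>0$ we may take $k=cG_+(1+\xi)$ in (A.4), for any $\xi\in[0,\psi]$. Since $(1+\xi)e^{-2\psi}\le1$, the terms containing $n^2$ have a non-positive sum, and
$$\dot\psi\le-cG_+\xi+\frac I{\tilde\gamma}+3\zeta cG_+^2(1+\xi)^2 .\tag{A.7}$$
The GS equation and $n\le G_+$ give
$$\int_{t_0}^{t_1}cG_+^2\,dt\le n_0(2+\kappa),\qquad\int_{t_0}^{t_1}cG_+\,dt\le\kappa+\ln\frac{2n_0}{G_1}.$$
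The choice $\xi=0$ in (A.7) therefore shows that $\psi\le\epsilon$. The choice $\xi=\psi$, together with $-\dot G_+\le cG_+^2$, then gives
$$\frac d{dt}\frac\psi{G_+}\le\frac I{\tilde\gamma G_+}+3(1+\epsilon)^2\zeta cG_+ .$$
We integrate and multiply by $G_1\le G_+$, obtaining
$$\psi(t_1)\le\iota+3(1+\epsilon)^2\zeta G_1\Big(\kappa+\ln\frac{2n_0}{G_1}\Big).$$

After $t_1$ the share $r$ is non-increasing, so $1/G_\infty\le1/G(t_1)+\tau$, and hence $G(t_1)\le G_\infty e^{\tau G_1}$. Altogether,
$$N_\infty\le R(t_1)\le G_1e^{\psi(t_1)}\le G_\infty\,e^{\tau G_1+\rho(t_1)+\psi(t_1)},$$
which is the right inequality in (3.7).
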